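\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sph}{\mathcal S^{m-1}}
\newcommand{\oG}{\overline G}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the stochastic differential game representation\\
for the inhomogeneous $\infty$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
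\maketitle

\begin{abstract}
Atar and Budhiraja showed that the viscosity solution of $-2\Delta_\infty u=h$ in a bounded $\cC^2$ domain, with continuous boundary data and continuous nonvanishing $h$, is the value of a stochastic differential game. We prove this by direct verification. The solution is approximated by the minimum of finitely many explicit radial functions, and It\^o's formula is applied to these functions. The only fact about the equation that we quote is the existence of a solution.
\end{abstract}

\section{Introduction}

\subsection{The infinity-Laplacian and two games}

Let $G\subset\R^m$, $m\ge2$, be a bounded $\cC^2$ domain. We are concerned with the problem
\begin{equation}\label{pde}
\begin{cases}-2\Delta_\infty u=h&\text{in }G,\\ u=g&\text{on }\partial G,\end{cases}
\end{equation}
where $g\in\cC(\partial G,\R)$, $h\in\cC(\oG,\R\setminus\{0\})$, and $\Delta_\infty u=Du\cdot D^2u\,Du/|Du|^2$.

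Peres, Schramm, Sheffield and Wilson \cite{PSSW} obtained the solution of \eqref{pde} as the limit of the values of a discrete game, Tug-of-War, as the step size tends to zero. Atar and Budhiraja \cite{AB} then found a stochastic differential game (SDG) whose value is the solution itself. They studied its near optimal trajectories in \cite{AB2}, and related games for parabolic equations appear in \cite{Hei,NP}. We know of no proof of their representation theorem, in its full generality, other than the original one. This paper gives a short and elementary proof. Section~\ref{sec:form} states the theorem, and Section~\ref{sec:disc} compares the two arguments.

We write $\B_r(x)$ and $\overline\B_r(x)$ for open and closed balls, $\Sph$ for the unit sphere, $I_m$ for the identity matrix, $|\cdot|_\infty$ for the supremum norm on $\oG$, and $\lambda^-=\max\{-\lambda,0\}$.

\subsection{The SDG and the main result}\label{sec:form}

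The game is that of \cite{AB}. Fix a filtered probability space $(\Omega,\cF,\{\cF_t\},\mathbf P)$ satisfying the usual conditions, and a one-dimensional $\{\cF_t\}$-Brownian motion $W$. In \cite{AB} the filtration must also carry an independent $m$-dimensional Brownian motion. Here this is allowed but not required. Both players choose actions in $\cH=\Sph\times[0,\infty)$.

\begin{definition}
(i) A \emph{control} $H$ consists of a progressively measurable $\cH$-valued process $\{H_t\}$ and a declared bound $\bS(H)\in\N$ which, a.s., the second component of $H_t$ never exceeds. The controls form a set $M$. Two controls \emph{agree up to time $t$} if their declared bounds are equal and, a.s., their processes coincide at a.e.\ $s\in[0,t]$.

(ii) A \emph{strategy} is a map $\varrho:M\to M$ that, for every $t$, sends controls agreeing up to time $t$ to controls agreeing up to time $t$. The strategies with $\bS(\varrho):=\sup_{H\in M}\bS(\varrho[H])<\infty$ form a set $\Gamma$.
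\end{definition}

Suppose the maximizer uses the control $Y$, with $Y_t=(A_t,C_t)$, and the minimizer uses $Z$, with $Z_t=(B_t,D_t)$. The state $X=X(x,Y,Z)$ started at $x\in\oG$ is
\begin{equation}\label{state}
X_t=x+\int_0^t(A_s-B_s)\,dW_s+\int_0^t(C_s+D_s)(A_s+B_s)\,ds .
\end{equation}
Play stops at $\tau=\inf\{t:X_t\in\partial G\}$. If $\tau<\infty$ a.s., the payoff is
\[
J(x,Y,Z)=\E\Big[\int_0^\tau h(X_s)\,ds+g(X_\tau)\Big].
\]
Otherwise $J=+\infty$ when $h>0$, and $J=-\infty$ when $h<0$. The lower and upper values are
\[
V(x)=\inf_{\beta\in\Gamma}\sup_{Y\in M}J(x,Y,\beta[Y]),\qquad
U(x)=\sup_{\alpha\in\Gamma}\inf_{Z\in M}J(x,\alpha[Z],Z).
\]

At a critical point $x$ of a $\cC^2$ function $\varphi$, set $\Delta_\infty\varphi(x)=\lambda$ if $D^2\varphi(x)=\lambda I_m$, and leave $\Delta_\infty\varphi(x)$ undefined otherwise.

\begin{definition}\label{def:visc}
For $u,f\in\cC(\oG)$, we write $-2\Delta_\infty u\ge f$ if $-2\Delta_\infty\varphi(x)\ge f(x)$ whenever $\varphi\in\cC^2(G)$, the minimum of $u-\varphi$ over $G$ is attained at $x\in G$, and $\Delta_\infty\varphi(x)$ is defined. A \emph{viscosity solution} of \eqref{pde} is a function $u\in\cC(\oG)$ with $-2\Delta_\infty u\ge h$, $-2\Delta_\infty(-u)\ge-h$, and $u=g$ on $\partial G$.
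\end{definition}

Local test functions may be used as well. Indeed, if $\varphi$ is $\cC^2$ and lies below $u$ near $x$, with $\varphi(x)=u(x)$, the definition applies to $\chi\varphi+(1-\chi)\min u$ for a smooth cutoff $\chi$ equal to $1$ near $x$.

The following is Corollary 1.9 of \cite{PSSW}, which holds in any bounded open set. For a proof that involves no games, see \cite{LW}. We use only the existence assertion.

\begin{theorem}\label{th:exist}
Problem \eqref{pde} has exactly one viscosity solution.
\end{theorem}

Our goal is the main result of \cite{AB}, Theorem 1.2 there.

\begin{theorem}\label{th:main}
If $u$ is a viscosity solution of \eqref{pde}, then $U=V=u$ on $\oG$. Hence, by Theorem~\ref{th:exist}, $U$ and $V$ solve \eqref{pde} and the game has a value.
\end{theorem}

\subsection{Discussion}\label{sec:disc}

The proof in \cite{AB} goes through games with bounded actions. Their values are identified with solutions of Bellman--Isaacs equations by adding noise, invoking the existence theory for uniformly elliptic equations, and adapting the dynamic programming inequalities of \'Swi\k{e}ch \cite{Sw}. The bounds are then removed with the help of a long equicontinuity estimate, a stability argument, and uniqueness for \eqref{pde}. None of these steps is needed here.

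If $u$ is $\cC^2$ with nonvanishing gradient, the minimizer plays almost optimally by pulling hard in the direction $-Du$, and It\^o's formula verifies this \cite{AB2}. For general $u$, the minimizer needs smooth functions that bound the cost from \emph{above}. The inequality $-2\Delta_\infty u\ge h$, however, speaks only of functions that touch $u$ from \emph{below}.

We pass from one side to the other as follows. Let $v(x)$ be the minimum of $u$ over $\overline\B_{2\eps}(x)$. On the ball $\B_{2\eps}(y)$, the function $u$ lies above a radial function $Q(|x-y|)$ with $Q(0)=u(y)$ and $Q(2\eps)=v(y)$. Now reverse the profile and consider
\[
x\mapsto Q(2\eps-|x-y|).
\]
This function has the same radial second derivative, and it is at least $v$ at the center and on the boundary sphere. Moreover, $y$ can be chosen so that it is strictly less than $v$ at a prescribed point. Finitely many such functions can therefore be glued together by taking their minimum, and this minimum replaces $u$ in the verification argument.

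Several ingredients are borrowed. Starting from a solution, instead of from the value function, is the approach of \cite{Sw}. Comparison with cones is due to Crandall, Evans and Gariepy \cite{CEG}, and its quadratic version is in \cite{PSSW,LW}. Minimizing over balls, and evaluating a cone of radius $2\eps$ at radius $\eps$, is the device by which Armstrong and Smart \cite{AS1,AS2} reduce the equation to a finite difference inequality. Lemma~\ref{lem:comp} is a variant of these results. Pulling toward a fixed point is a basic Tug-of-War strategy \cite{PSSW}. Feedback sampled on a time grid goes back to Krasovskii and Subbotin \cite{KS}. Our use of it is close to that of S\^irbu \cite{Si}, and a time discretization also appears in \cite[Section 3]{AB}. What we have not seen elsewhere is the reversal of the profile and the resulting approximation, Proposition~\ref{prop:approx}.

In Section~\ref{sec:red} we deduce Theorem~\ref{th:main} from a one-sided estimate, Theorem~\ref{th:one}. The analytic part of its proof is in Section~\ref{sec:cones}, and the probabilistic part in Section~\ref{sec:game}. Section~\ref{sec:rem} records some extensions.

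\section{Reduction to a one-sided estimate}\label{sec:red}

The next result makes no assumption on the sign of $f$, so it serves both players.

\begin{theorem}\label{th:one}
Let $u,f\in\cC(\oG)$ satisfy $-2\Delta_\infty u\ge f$. Fix $x\in\oG$ and $\eta>0$, and consider the following property of a pair of controls $(Y,Z)$:
\begin{equation}\label{est}
\E\Big[u(X_{n\wedge\tau})+\int_0^{n\wedge\tau}\big(f(X_s)-3\eta\big)\,ds\Big]\le u(x)+3\eta
\qquad\text{for all }n\in\N.
\end{equation}
\begin{enumerate}
\item[(i)] There is $\beta\in\Gamma$ such that $(Y,\beta[Y])$ satisfies \eqref{est} for every $Y\in M$.
\item[(ii)] For every $\alpha\in\Gamma$ there is $Z\in M$ such that $(\alpha[Z],Z)$ satisfies \eqref{est}.
\end{enumerate}
\end{theorem}

Exchanging $Y$ with $Z$ and replacing $W$ by $-W$ leaves \eqref{state} unchanged. Hence the theorem also holds with the roles of the players exchanged.

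\begin{proof}[Proof of Theorem \ref{th:main}]
Exchanging the players and changing the signs of $g$, $h$ and $W$ turns $(u,U,V)$ into $(-u,-V,-U)$. We may therefore assume $\underline h:=\min h>0$. Fix $x\in\oG$ and $\theta\in(0,1)$, and put $\eta=\theta\underline h/3$ and $\kappa=2|u|_\infty+\underline h$.

Apply Theorem~\ref{th:one} to $(1+\theta)u$ and $f=(1+\theta)h$. Since $f-3\eta\ge h$, the pairs it provides satisfy
\[
\E\Big[u(X_{n\wedge\tau})+\int_0^{n\wedge\tau}h(X_s)\,ds\Big]\le u(x)+\kappa\theta,\qquad n\in\N.
\]
As $\underline h>0$, this forces $\E\tau<\infty$, and letting $n\to\infty$ gives $J\le u(x)+\kappa\theta$. Thus $V(x)\le u(x)+\kappa\theta$ by (i), and $U(x)\le u(x)+\kappa\theta$ by (ii).

Next apply the theorem, with the players exchanged, to $-(1-\theta)u$ and $f=-(1-\theta)h$. Now $f-3\eta\ge-h$, so the pairs it provides satisfy
\[
\E\Big[u(X_{n\wedge\tau})+\int_0^{n\wedge\tau}h(X_s)\,ds\Big]\ge u(x)-\kappa\theta,\qquad n\in\N.
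\]
If $\tau<\infty$ a.s., bounded and monotone convergence give $J\ge u(x)-\kappa\theta$. Otherwise $J=\infty$. Thus $U(x)\ge u(x)-\kappa\theta$ by (i), and $V(x)\ge u(x)-\kappa\theta$ by (ii). It remains to let $\theta\to0$.
\end{proof}

\section{Approximation by cones}\label{sec:cones}

In this section and the next, $u$, $f$ and $\eta$ are as in Theorem~\ref{th:one}. The generator of \eqref{state} under actions $(a,c),(b,d)\in\cH$ is
\[
\cL^{a,b,c,d}\varphi=\tfrac12(a-b)\cdot D^2\varphi\,(a-b)+(c+d)(a+b)\cdot D\varphi .
\]

\begin{proposition}\label{prop:approx}
There exist $\psi_1,\dots,\psi_N\in\cC^\infty(\R^m)$, a Borel map $\pi:\R^m\to\Sph$ and $d\in\N$ such that $w=\min_i\psi_i$ satisfies $u-\eta\le w\le u$ on $\oG$, and the following holds. If $x\in\oG$ and $i$ is the least index with $\psi_i(x)=w(x)$, then
\begin{equation}\label{gen}
\cL^{a,\pi(x),c,d}\psi_i(x)+f(x)\le\eta\qquad\text{for all }(a,c)\in\cH .
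\end{equation}
\end{proposition}

By a \emph{cone} with vertex $y$ and coefficient $\lambda\in\R$ we mean a function $\varphi(x)=q(|x-y|)$, where $q$ is a polynomial with $q''\equiv\lambda$. Away from the vertex, $\Delta_\infty\varphi=\lambda$ wherever $D\varphi\ne0$. We need two facts about cones.

\begin{lemma}\label{lem:pull}
Let $\varphi$ be a cone with vertex $y$ and coefficient $\lambda$, and let $K\subset\R^m\setminus\{y\}$ be compact. If $\lambda<0$, assume that $D\varphi\neq0$ on $K$. Then there is a Borel map $\pi:K\to\Sph$ such that, for all large $d$,
\[
\cL^{a,\pi(x),c,d}\varphi(x)\le2\lambda\qquad\text{for all }x\in K,\ (a,c)\in\cH.
\]
\end{lemma}

\begin{proof}
Write $r=|x-y|$. Let $b=\pi(x)$ be $(y-x)/r$ if $q'(r)\ge0$, and $(x-y)/r$ otherwise. Then
\[
D\varphi(x)=-|q'(r)|\,b,\qquad D^2\varphi(x)=\lambda\,b\otimes b+\frac{q'(r)}{r}(I_m-b\otimes b).
\]
Put $\mu=-a\cdot b\in[-1,1]$. Using $(1+\mu)^2=4-(1-\mu)(3+\mu)$, we get
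\begin{align*}
\cL^{a,b,c,d}\varphi(x)
&=\frac\lambda2(1+\mu)^2+\frac{q'(r)}{2r}(1-\mu^2)-(c+d)|q'(r)|(1-\mu)\\
&\le2\lambda+(1-\mu)\Big[2\lambda^--\Big(d-\frac1r\Big)|q'(r)|\Big].
\end{align*}
On $K$, $r$ is bounded away from zero, and so is $|q'(r)|$ if $\lambda<0$. Hence the bracket is nonpositive on $K$ for all large $d$.
\end{proof}

\begin{lemma}\label{lem:comp}
Suppose that $\overline\B_R(y)\subset G$ and $-2\lambda<f$ on $\overline\B_R(y)$. Let $Q$ be the polynomial with $Q''\equiv\lambda$, $Q(0)=u(y)$ and $Q(R)=\min_{\overline\B_R(y)}u$. Then $Q'(0)<0$, and
\[
Q(|z-y|)<u(z)\qquad\text{whenever }0<|z-y|<R.
\]
\end{lemma}

\begin{proof}
The function $\varphi=\frac\lambda2|\cdot-y|^2$ has $\Delta_\infty\varphi=\lambda$ everywhere, critical points included. By Definition~\ref{def:visc}, every minimizer $z$ of $u-\varphi$ over $\overline\B_R(y)$ lies on the boundary sphere. Thus $Q(R)-\lambda R^2/2\le u(z)-\varphi(z)<u(y)=Q(0)$, which says that $Q'(0)<0$.

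The function $u-Q(|\cdot-y|)$ is nonnegative at $y$ and on the boundary sphere. If the second claim fails, its minimum over the ball is nonpositive and is attained at some $z$ with $r=|z-y|\in(0,R)$. If $Q'(r)\ne0$, Definition~\ref{def:visc} gives $-2\lambda\ge f(z)$, a contradiction. If $Q'(r)=0$, then $\lambda>0$ because $Q'(0)<0$. Hence $Q(r)<Q(R)\le u(z)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Extend $u$ to a continuous function on $\R^m$ with compact support, and let $\omega(r)=\sup\{|u(x)-u(x')|:|x-x'|\le r\}$. Choose $\kappa_1$ so large that $q_0(r)=\kappa_1r-\frac14|f|_\infty r^2$ satisfies
\begin{equation}\label{q0}
q_0'>0\quad\text{and}\quad q_0\ge\omega-\eta/2\qquad\text{on }[0,\operatorname{diam}G+1].
\end{equation}
Then choose $\eps\in(0,1/4)$ so small that $|f(x)-f(x')|<\eta/2$ for all $x,x'\in\oG$ with $|x-x'|\le2\eps$, and
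\begin{equation}\label{eps}
q_0(4\eps)+\omega(6\eps)+(|f|_\infty+\eta)\eps^2<\eta/2 .
\end{equation}
Set $v(x)=\min_{\overline\B_{2\eps}(x)}u$. This function is continuous and $v\le u$.

We claim that for each $x_0\in\oG$ there are an open set $O\ni x_0$ and a cone $\varphi$, with vertex $y\notin O$ and coefficient $\lambda$, such that:
\begin{enumerate}
\item[(a)] $\varphi(x_0)<v(x_0)$, and $\varphi>v$ on $\oG\cap\partial O$;
\item[(b)] on $\oG\cap O$ we have $\varphi\ge u-\eta$, $2\lambda+f\le\eta$ and, if $\lambda<0$, $D\varphi\ne0$.
\end{enumerate}

\emph{Case 1: $\operatorname{dist}(x_0,\partial G)>3\eps$.}
Pick $z\in\overline\B_{2\eps}(x_0)$ with $u(z)=v(x_0)$. Since $m\ge2$, there is a point $y$ with $|y-x_0|=|y-z|=\eps$. Then $\overline\B_{2\eps}(y)\subset G$. Define $\lambda$ by $2\lambda+f(y)=\eta/2$, so that $0<2\lambda+f<\eta$ on this ball. Lemma~\ref{lem:comp}, with $R=2\eps$, gives a polynomial $Q$ with $Q''\equiv\lambda$, $Q'(0)<0$ and
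\[
Q(0)=u(y),\qquad Q(2\eps)=v(y),\qquad Q(\eps)<u(z)=v(x_0).
\]
Fix $\sigma$ with $0<\sigma<v(x_0)-Q(\eps)$, and let
\[
\varphi(x)=Q(2\eps-|x-y|)+\sigma,\qquad O=\B_{2\eps}(y)\setminus\{y\}.
\]
Then $\varphi(x_0)=Q(\eps)+\sigma<v(x_0)$ and $\varphi(y)=v(y)+\sigma$. If $|x-y|=2\eps$, then $\varphi(x)=u(y)+\sigma>v(x)$, because $y\in\overline\B_{2\eps}(x)$. This proves (a).

If $\lambda<0$, then $Q'\le Q'(0)<0$ on $[0,2\eps]$, so $D\varphi\ne0$ in $O$. Finally, on $[0,2\eps]$ the chord of $Q$ is at least $v(y)$, and $Q$ differs from it by at most $|\lambda|\eps^2/2$. By \eqref{eps}, for $x\in O$,
\[
\varphi(x)\ge v(y)-|\lambda|\eps^2/2\ge u(x)-\omega(4\eps)-|\lambda|\eps^2/2\ge u(x)-\eta.
\]
This proves (b).

\emph{Case 2: $\operatorname{dist}(x_0,\partial G)\le3\eps$.}
Every point of $\partial G$ is a limit of points outside $\oG$, so there is $y\notin\oG$ with $|y-x_0|<4\eps$. Let
\[
\varphi(x)=u(y)-\eta/2+q_0(|x-y|),\qquad O=\R^m\setminus\{y\}.
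\]
By \eqref{eps}, $\varphi(x_0)<u(y)-\omega(6\eps)\le v(x_0)$. Since $\oG\cap\partial O$ is empty, (a) holds. Property (b) follows from \eqref{q0} and $2\lambda=-|f|_\infty$. The claim is proved.

We now glue the cones together. By (a), the compact set $K=\{x\in\oG\cap\overline O:\varphi(x)\le v(x)\}$ contains $x_0$ and lies in $O$. Take a smooth $\chi:\R^m\to[0,1]$, compactly supported in $O$ and equal to $1$ near $K$, and put
\[
\psi=\chi\varphi+(1-\chi)(|u|_\infty+1).
\]
Then $\psi$ is smooth on $\R^m$, equals $\varphi$ near $K$, and satisfies
\[
\psi(x_0)<v(x_0),\qquad \psi\ge u-\eta\ \text{ on }\oG,\qquad \psi>v\ \text{ on }\oG\setminus K.
\]
As $x_0$ varies, the open sets $\{\psi<v\}$ cover $\oG$. Let $(\psi_i,\varphi_i,K_i)$, $1\le i\le N$, correspond to a finite subcover. Then $u-\eta\le w<v\le u$ on $\oG$.

By (b), Lemma~\ref{lem:pull} applies to each pair $(\varphi_i,K_i)$. Let $\pi_i$ be the resulting map, and let $d\in\N$ be large enough for every $i$. If $x\in\oG$ and $i$ is the least index with $\psi_i(x)=w(x)$, then $\psi_i(x)<v(x)$, and so $x\in K_i$. Set $\pi(x)=\pi_i(x)$, and let $\pi$ be constant outside $\oG$. Since $\psi_i=\varphi_i$ near $x$, \eqref{gen} follows from Lemma~\ref{lem:pull} and (b).
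\end{proof}

\section{Analysis of the game under sampled feedback}\label{sec:game}

This section proves Theorem~\ref{th:one}. Let $\psi_i$, $w$, $\pi$ and $d$ be as in Proposition~\ref{prop:approx}. Given a mesh $\delta>0$, put $t_j=j\delta$. The minimizer will declare the bound $d$ and arrange that, a.s.,
\begin{equation}\label{fb}
Z_t=(\pi(X_{t_j}),d)\qquad\text{for }t\in[t_j,t_{j+1}),\ j\ge0,
\end{equation}
where $X=X(x,Y,Z)$. The mesh will depend on the opponent's declared bound, but $d$ does not.

\begin{lemma}\label{lem:ito}
For every $k\in\N$ there is $\delta_k>0$ such that \eqref{est} holds for each pair $(Y,Z)$ that satisfies $\bS(Y)\le k$ and \eqref{fb} with $\delta=\delta_k$.
\end{lemma}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{th:one}]
For (ii), take $\delta=\delta_{\bS(\alpha)}$ and define controls $Z^{(j)}$, all with declared bound $d$, as follows. Let $Z^{(0)}$ be constant and equal to $(\pi(x),d)$. Given $Z^{(j)}$, put $X^{(j)}=X(x,\alpha[Z^{(j)}],Z^{(j)})$ and
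\[
Z^{(j+1)}_t=\begin{cases}Z^{(j)}_t,&t<t_{j+1},\\[2pt] \big(\pi(X^{(j)}_{t_{j+1}}),d\big),&t\ge t_{j+1}.\end{cases}
\]
Let $Z$ be the control with declared bound $d$ that equals $Z^{(j)}$ on $[0,t_{j+1})$ for every $j$. Since $Z$ and $Z^{(j)}$ agree up to time $t_{j+1}$, so do $\alpha[Z]$ and $\alpha[Z^{(j)}]$. Hence $X=X(x,\alpha[Z],Z)$ satisfies $X_{t_{j+1}}=X^{(j)}_{t_{j+1}}$ a.s. Thus $(\alpha[Z],Z)$ satisfies \eqref{fb}, and Lemma~\ref{lem:ito} applies.

For (i), given $Y\in M$, run the same recursion with $\delta=\delta_{\bS(Y)}$ and with $Y$ in place of $\alpha[Z^{(j)}]$. Call the result $\beta[Y]$. Then $(Y,\beta[Y])$ satisfies \eqref{fb}, and hence \eqref{est}. If $Y$ and $\widetilde Y$ agree up to time $t$, they use the same mesh, and induction on $j$ shows that the two states coincide a.s.\ at every $t_j\le t$. So $\beta[Y]$ and $\beta[\widetilde Y]$ agree up to time $t$. As $\bS(\beta)=d$, we have $\beta\in\Gamma$.
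\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ito}]
The $\psi_i$ are smooth and $f$ is uniformly continuous and bounded. Hence there is $\kappa_2>0$, depending on $k$, such that
\begin{equation}\label{cont}
(\cL^{a,b,c,d}\psi_i+f)(\xi')\le(\cL^{a,b,c,d}\psi_i+f)(\xi)+\eta+\kappa_2|\xi'-\xi|
\end{equation}
for all $i$, all $\xi,\xi'\in\oG$, all $a,b\in\Sph$ and all $c\in[0,k]$. Choose $\delta=\delta_k\le1/2$ with $1/\delta\in\N$ and $2\sqrt\delta+2(k+d)\delta\le\eta/\kappa_2$. By \eqref{state} and the It\^o isometry,
\begin{equation}\label{disp}
\E\big[\,|X_s-X_{t_j}|\,\big|\,\cF_{t_j}\big]\le\eta/\kappa_2,\qquad s\in[t_j,t_{j+1}].
\end{equation}

Let $\Xi_t=w(X_{t\wedge\tau})+\int_0^{t\wedge\tau}f(X_s)\,ds$. Fix $i$ and $j$, and consider the $\cF_{t_j}$-measurable event on which $\tau>t_j$ and $i$ is the least index with $\psi_i(X_{t_j})=w(X_{t_j})$. Since $w\le\psi_i$, It\^o's formula for $\psi_i$ gives, on this event,
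\begin{align*}
\E[\Xi_{t_{j+1}}-\Xi_{t_j}\mid\cF_{t_j}]
&\le\E\Big[\int_{t_j}^{t_{j+1}\wedge\tau}\big(\cL^{A_s,\pi(X_{t_j}),C_s,d}\psi_i+f\big)(X_s)\,ds\,\Big|\,\cF_{t_j}\Big]\\
&\le\E\Big[\int_{t_j}^{t_{j+1}}\big(2\eta+\kappa_2|X_s-X_{t_j}|\big)\,ds\,\Big|\,\cF_{t_j}\Big]\le3\eta\delta .
\end{align*}
The stochastic integral drops out because its integrand is bounded up to time $\tau$. The second inequality uses \eqref{cont} and \eqref{gen} at the point $X_{t_j}$, and the third uses \eqref{disp}.

On $\{\tau\le t_j\}$ the increment of $\Xi$ vanishes. At most $1+(n\wedge\tau)/\delta$ indices $j$ satisfy $t_j<n\wedge\tau$. Summing over $t_j<n$ therefore yields
\[
\E\,\Xi_n\le w(x)+3\eta\,\E[n\wedge\tau]+3\eta\delta .
\]
Since $u-\eta\le w\le u$ on $\oG$ and $\delta\le1/2$, this implies \eqref{est}.
\end{proof}

The proof of Theorem~\ref{th:main} is complete.

\section{Concluding remarks}\label{sec:rem}

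\subsection{The domain and the filtration}

The regularity of $G$ entered only in Case 2 of the proof of Proposition~\ref{prop:approx}. Thus Theorem~\ref{th:main} holds for every bounded domain whose boundary points are all limits of points outside $\oG$, that is, whenever $G$ is the interior of its closure. The auxiliary Brownian motion of \cite{AB} was never used, so the filtration may be the augmented one generated by $W$. Since every solution was shown to equal $V$, the argument also reproves uniqueness for \eqref{pde} in such domains.

\subsection{The homogeneous equation}

Theorem~\ref{th:one} also settles the case $h=0$, which is excluded in \cite{AB}. Let $G$ be a bounded $\cC^2$ domain, and assign the payoff arbitrarily to plays with $\mathbf P(\tau=\infty)>0$. Write $u_\gamma$ for the solution of \eqref{pde} with constant right-hand side $\gamma$. We quote two further facts. Every sequence $\gamma_n\to0$ has a subsequence along which $u_{\gamma_n}$ converges uniformly to a solution with $h=0$ \cite[Section 2]{AS2}, and that solution, $u_0$, is unique \cite{Jen}. Hence $u_\gamma\to u_0$ as $\gamma\to0$.

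For $\gamma>0$, apply Theorem~\ref{th:one} with $f=\gamma$ and $\eta=\gamma/6$, first to $u_\gamma$ and then, with the players exchanged, to $-u_{-\gamma}$. In both cases $f-3\eta=\gamma/2>0$, so \eqref{est} forces $\E\tau<\infty$. Letting $n\to\infty$ in \eqref{est} shows that $U$ and $V$ lie between $u_{-\gamma}-\gamma/2$ and $u_\gamma+\gamma/2$. Therefore $U=V=u_0$.

\end{document}
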